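\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\wmlt}{wmlt}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Weak maximum likelihood thresholds of cover graphs]
{Weak maximum likelihood thresholds of cover graphs are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

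\begin{abstract}
The weak maximum likelihood threshold of a graph is the least number of
observations for which the maximum likelihood estimate in its Gaussian
graphical model exists with positive probability. A graph with threshold two
satisfies Buhl's cycle condition, that is, it is the cover graph of a poset.
Gross and Sullivant asked whether the converse is true, and Bernstein, Dewar,
Gortler, Nixon, Sitharam and Theran conjectured that it is.

We show that the converse is false, and that cover graphs have arbitrarily
large threshold. The same holds under a much stronger cycle condition: for any
fixed $\ell$, we may require an orientation in which every closed walk with at
most $\ell$ backward steps has equally many forward steps.

The proof is a lower bound for the index of the quadratic forms whose matrix
vanishes exactly on the diagonal and on the edges of the graph. We use the
Ramsey theorem for posets to make the cross-ratios of the entries almost
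constant on a forest, and we find many negative eigenvalues in each of the
possible limits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph\footnote{All graphs are finite and simple, and all matrices
are real.} on the vertex set $\{1,\dots,n\}$ and let
$P=(p_1,\dots,p_n)\in\R^{m\times n}$. We say that $P$ is \emph{liftable} if
there are linearly independent vectors $q_1,\dots,q_n\in\R^n$ such that
\[
\langle q_i,q_j\rangle=\langle p_i,p_j\rangle
\qquad\text{whenever $i=j$ or $ij\in E(G)$.}
\]
The liftable points form an open set $U_{G,m}\subseteq\R^{m\times n}$.

This set has a statistical meaning. The Gaussian graphical model of $G$
consists of the centered normal distributions on $\R^n$ whose inverse
covariance matrix vanishes on all pairs of distinct nonadjacent vertices. If
the rows of $P$ are $m$ observations, then by a result of Dempster
\cite{Dempster} the maximum likelihood estimate in this model exists exactly
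when $P\in U_{G,m}$. Gross and Sullivant \cite{GS} introduced the following
invariant.

\begin{definition}
The \emph{weak maximum likelihood threshold} of $G$ is
\[
\wmlt(G)=\min\{m\mid U_{G,m}\neq\emptyset\}.
\]
\end{definition}

With $\wmlt(G)$ observations the estimate exists with positive probability,
and with fewer it never exists. The threshold is at least the clique number of
$G$, and it was shown in \cite{GS} that it is at most the chromatic number. In
particular it equals $1$ if and only if $G$ has no edges.

\subsection{The case of two observations}
The first nontrivial problem is to describe the graphs with $\wmlt(G)=2$. Buhl
\cite{Buhl} found an obstruction coming from the cycles of $G$. In an oriented
graph, a cycle is called \emph{stretched} if it has the form
\[
v_1\to v_2\to\cdots\to v_s\leftarrow v_1,\qquad s\geq3.
\]

\begin{example}[Buhl's obstruction]
Suppose that $U_{G,2}\neq\emptyset$. This set is open and invariant under
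changing the sign of a column, so it contains a point whose columns have
distinct directions in the open upper half plane. Orient each edge of $G$
towards the vector with the larger argument. Along a stretched cycle, the angle
of the closing edge would be the sum of the angles of the other edges. The same
would hold for the vectors $q_i$, and equality in the spherical triangle
inequality would force the vectors of the cycle into a plane. Hence this
acyclic orientation has no stretched cycles.
\end{example}

A graph satisfies \emph{Buhl's cycle condition} if it has an acyclic
orientation without stretched cycles.\footnote{We follow the formulation of
\cite{BDGNST}. In \cite{GS} the condition is phrased using orderings of the
vertices. If the vertices are listed along a linear extension of such an
orientation, then no cycle of the graph appears in its cyclic order.} These
orientations are precisely the Hasse diagrams of finite posets, so the graphs
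in question are the \emph{cover graphs}.

Gross and Sullivant \cite[Section 5]{GS} asked whether this necessary condition
is also sufficient. Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran
\cite[Section 8]{BDGNST} conjectured that it is, namely that every cover graph
with at least one edge has threshold $2$. We prove that the condition does not
imply any bound on the threshold.

\begin{theorem}\label{thm:cover}
For every $k$ there is a cover graph $G$ with $\wmlt(G)\geq k$.
\end{theorem}

The case $k=3$ answers the question and disproves the conjecture. The general
case can also be stated in the language of rigidity theory. A \emph{stress
matrix} of a configuration $z_1,\dots,z_n\in\R^d$ on $G$ is a symmetric matrix
$\Omega$ which vanishes on all pairs of distinct nonadjacent vertices and
satisfies $\sum_j\Omega_{ij}=0$ and $\sum_j\Omega_{ij}z_j=0$ for every $i$.

\begin{corollary}\label{cor:stress}
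For every $d$ there is a cover graph on which every configuration in $\R^d$ has
a nonzero positive semidefinite stress matrix.
\end{corollary}

\subsection{Stronger conditions on the cycles}
Buhl's condition only concerns cycles with at most one backward edge. One might
hope to repair the conjecture by controlling more cycles, which suggests the
next definition.

\begin{definition}
Let $\ell\geq1$. An orientation of a graph is \emph{$\ell$--graded} if every
closed walk with $b\leq\ell$ backward steps has exactly $b$ forward steps.
\end{definition}

An $\ell$--graded orientation is acyclic and has no stretched cycles. Moreover
the underlying graph has no odd cycle of length at most $2\ell+1$, because such
a cycle has at most $\ell$ backward steps in one of its two directions. Thus
all the subgraphs on at most $2\ell+2$ vertices are bipartite, and have
threshold at most $2$. If an orientation is $\ell$--graded for all $\ell$, then
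the whole graph is bipartite. No finite value of $\ell$, however, gives a bound
on the threshold.

\begin{theorem}\label{thm:graded}
For every $k$ and $\ell$ there is a graph $G$ with an $\ell$--graded
orientation such that $\wmlt(G)\geq k$.
\end{theorem}

Theorem \ref{thm:cover} is the consequence of this statement obtained by taking
$\ell=1$.

\subsection{The index of hollow matrices}
We denote by $\HH_G$ the space of symmetric matrices $B$, indexed by the
vertices of $G$, which vanish on the diagonal and on the edges of $G$. We call
$B\in\HH_G$ \emph{full} if all its other entries are nonzero. We write
$\ind^+(B)$ and $\ind^-(B)$ for the numbers of positive and negative
eigenvalues of $B$. The emptiness of $U_{G,m}$ is decided by the index function
on $\HH_G$ (Lemma \ref{lem:inertia} below), and Theorem \ref{thm:graded} will
follow from the next result.

\begin{theorem}\label{thm:index}
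For every $k$ and $\ell$ there is a graph $G$ with an $\ell$--graded
orientation such that $\ind^-(B)\geq k$ for every full $B\in\HH_G$.
\end{theorem}

The matrices in $\HH_G$ are the weighted adjacency matrices of the complement
of $G$, and Lemma \ref{lem:inertia} identifies $\wmlt(G)$ with the so-called
inertia bound of this complement. The closest earlier results are stated in
these terms. Kwan and Wigderson \cite{KW} showed that the inertia bound can be
far from the independence number. Tang, Zhang and Elphick \cite{TZE} proved,
using spectral expanders, that it is unbounded on graphs with independence
number two; see also the recent work of Chen and Zhang \cite{CZ}. This gives
triangle-free graphs with large threshold. It does not answer the question
above, since Buhl's condition constrains cycles of every length and many
triangle-free graphs violate it.

Our proof does not use expansion. The index of $B$ is unchanged by a diagonal
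rescaling, and so are the cross-ratios of its entries. Using the Ramsey theorem
for posets, we build a graph in which every full matrix has almost constant
cross-ratios on a copy of a fixed forest. In the limit the constants can only
be $0$, $1$ or $\infty$, and in each case a suitable rescaling exhibits $k$
negative eigenvalues.

Three of the ingredients have precedents. Diagonal rescaling is the starting
point of the arguments in \cite{KW,TZE}. Ramsey's theorem was used by Charles,
Farber, Johnson and Kennedy-Shaffer \cite{CFJK} to find nonpositive eigenvalues
of matrices with zero diagonal and entries in a fixed finite set. The idea of
using Ramsey theory to regularize the orders of magnitude in a geometric
representation appears in the work of Felsner, Fishburn and Trotter \cite{FFT}
on sphere orders.

\begin{remark}
The proof uses a compactness argument and gives no explicit bound on the number
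of vertices of $G$. It excludes short odd cycles, but not short even ones.
\end{remark}

\section{Preliminaries}

\subsection{Liftability and the index function}
We will use the following standard facts without further mention. The numbers
$\ind^\pm(B)$ do not increase when we pass to a principal submatrix. They are
unchanged by a \emph{rescaling} $B_{uv}\mapsto s_us_vB_{uv}$, where the $s_v$
are nonzero real numbers. Finally, if $B^{(t)}\to B$, then
$\ind^\pm(B^{(t)})\geq\ind^\pm(B)$ for all large $t$. We denote by $\mathbf 1$
the identity matrix and by $J$ the matrix with all entries equal to one.

\begin{lemma}\label{lem:inertia}
For every graph $G$ on $n$ vertices,
\[
\wmlt(G)=\min_{B\in\HH_G}\left(n-\ind^+(B)\right),
\]
and the minimum is attained at a full matrix.
\end{lemma}

\begin{proof}
The Gram matrices of linearly independent vectors are the positive definite
matrices. Hence $P\in\R^{m\times n}$ is liftable if and only if $P^TP+B$ is
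positive definite for some $B\in\HH_G$. In this case $B$ is positive definite
on $\ker P$, so $\ind^+(B)\geq n-m$.

Conversely, let $B\in\HH_G$ and $m=n-\ind^+(B)$. Take as the rows of $P$ a
large multiple of an orthonormal system of eigenvectors for the $m$ nonpositive
eigenvalues of $B$. Then $P^TP+B$ is positive definite.

The last assertion holds because full matrices are dense in $\HH_G$, and a
small perturbation does not decrease $\ind^+$.
\end{proof}

\subsection{Cross-ratios and rescaling}
Let $B$ be a symmetric matrix and let $u,v,w,z$ be distinct indices such that
the six entries of $B$ between them are nonzero. We define
\[
\lambda_B(u,v,w,z)=\frac{B_{uz}B_{vw}}{B_{uw}B_{vz}}
\qquad\text{and}\qquad
\mu_B(u,v,w,z)=\frac{B_{uv}B_{wz}}{B_{uw}B_{vz}}.
\]
Both numbers are invariant under rescaling. We regard them as points of the
compact space $\RP^1=\R\cup\{\infty\}$. For five indices, written here as
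$1,\dots,5$, cancelling common factors gives
\begin{equation}\label{eq:cocycle}
\begin{aligned}
\lambda_B(1,2,4,5)\,\lambda_B(2,3,4,5)&=\lambda_B(1,3,4,5),\\
\mu_B(1,2,3,5)\,\mu_B(1,3,4,5)&=\mu_B(1,2,4,5).
\end{aligned}
\end{equation}

We will need a normalization which keeps the entries bounded and prevents too
many of them from becoming small. It is a variant of the classical dual
description of optimal assignments.

\begin{lemma}\label{lem:scaling}
Let $B$ be a symmetric $N\times N$ matrix, $N\geq2$, with zero diagonal and
nonzero off-diagonal entries. There is a rescaling $C$ of $B$ such that
$|C_{uv}|\leq1$ for all $u,v$, and $|C_{uv}|=1$ on at least $N/4$ pairwise
disjoint pairs $\{u,v\}$.
\end{lemma}

\begin{proof}
Maximize $\sum_v\sigma_v$ over all $\sigma\in\R^N$ such that
\[
\sigma_u+\sigma_v\leq-\log|B_{uv}|\qquad\text{for all }u\neq v.
\]
This linear program is feasible, and adding up the constraints shows that it is
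bounded. Let $\sigma$ be an optimal solution and set
$C_{uv}=e^{\sigma_u+\sigma_v}B_{uv}$.

Take a maximal family $M$ of disjoint pairs with $|C_{uv}|=1$, and let $S$ be
the set of indices not covered by $M$. All the constraints inside $S$ are
strict. Hence, for small $\epsilon>0$, adding $\epsilon$ to $\sigma$ on $S$ and
subtracting $\epsilon$ elsewhere gives another feasible point. By optimality
$|S|\leq2|M|$, that is $N\leq4|M|$.
\end{proof}

\subsection{Ramsey theory for posets}
An \emph{ordered poset} is a finite poset $(X,\preceq)$ together with a linear
order extending $\preceq$. We write $\prec$ for the strict partial order. An
\emph{embedding} of ordered posets is an injective map which preserves and
reflects both the partial order and the linear order.

\begin{theorem}[\cite{NR84,PTW}]\label{thm:ramsey}
Let $A$ and $Q$ be ordered posets and let $c\geq1$. There is an ordered poset
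$X$ with the following property. For every coloring of the embeddings $A\to X$
with $c$ colors, there is an embedding $\varphi:Q\to X$ such that the maps
$\varphi\circ e$, where $e$ ranges over the embeddings $A\to Q$, all have the
same color.
\end{theorem}

A proof can also be found in \cite{NR18}.

\section{The index of homogeneous sequences}\label{sec:homogeneous}

From now on we fix integers $k\geq2$ and $\ell\geq1$, and we set $L=2\ell+2$
and $N=68k$.

\subsection{An ordered forest}
Let $F$ be the forest consisting of $k$ disjoint paths
\[
v_{i,0},\,v_{i,1},\,\dots,\,v_{i,L}\qquad(i=1,\dots,k),
\]
three isolated vertices $p,r,q$, and a set $Z$ of $N$ further isolated
vertices. We call $v_{i,j}$ \emph{lower} if $j$ is even and \emph{upper} if $j$
is odd, and we orient every edge from its lower end to its upper end. We fix a
linear order on $V(F)$ in which
\[
p<\{\text{lower vertices}\}<r<\{\text{upper vertices}\}<Z<q.
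\]
Two vertices are \emph{far} if they lie in different components of $F$, or if
they are the two ends of one of the paths. A \emph{far quadruple} is an
increasing sequence of four pairwise far vertices.

\begin{definition}
A sequence $(B^{(t)})_{t\geq1}$ in $\HH_F$ is \emph{homogeneous} if
$B^{(t)}_{uv}\neq0$ whenever $u$ and $v$ are far, and there are
$\lambda,\mu\in\RP^1$ such that
\[
\lambda_{B^{(t)}}(u,v,w,z)\to\lambda
\qquad\text{and}\qquad
\mu_{B^{(t)}}(u,v,w,z)\to\mu
\]
for every far quadruple $(u,v,w,z)$.
\end{definition}

The aim of this section is to prove the following.

\begin{proposition}\label{prop:homogeneous}
Every homogeneous sequence contains a matrix with at least $k$ negative
eigenvalues.
\end{proposition}

Subsequences of a homogeneous sequence are homogeneous, so we may pass to them
freely. Applying \eqref{eq:cocycle} to five vertices of $Z$, we see that
$\lambda^2=\lambda$ if $\lambda$ is finite, and that $\mu^2=\mu$ if $\mu$ is
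finite. Therefore
\begin{equation}\label{eq:values}
\lambda,\mu\in\{0,1,\infty\}.
\end{equation}

\subsection{Sparse limits}
For most values of $(\lambda,\mu)$ the isolated vertices already carry enough
negative eigenvalues.

\begin{lemma}\label{lem:sparse}
Proposition \ref{prop:homogeneous} holds if $\lambda\in\{0,\infty\}$ or
$\mu=\infty$.
\end{lemma}

\begin{proof}
Identify $Z$ with $\{1,\dots,N\}$ as an ordered set. Let $C^{(t)}$ be the
rescaling, given by Lemma \ref{lem:scaling}, of the principal submatrix of
$B^{(t)}$ on $Z$. Along a subsequence the family $M$ of disjoint pairs provided
by that lemma is constant, and $C^{(t)}$ converges to a matrix $C$. Let
$\Gamma$ be the graph on $Z$ whose edges are the pairs with $C_{uv}\neq0$. Then
$M$ is a matching in $\Gamma$, and $|M|\geq N/4=17k$.

We claim that $\Gamma$ has at most $2N$ edges. Suppose first that $\lambda=0$.
For $u<v<w<z$ in $Z$ we have
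\[
|C^{(t)}_{uz}C^{(t)}_{vw}|\leq|\lambda_{B^{(t)}}(u,v,w,z)|\to0,
\]
so $uz$ and $vw$ are not both edges of $\Gamma$. In particular distinct edges
have distinct sums of endpoints, and there are fewer than $2N$ possible sums.

Suppose next that $\lambda=\infty$ or $\mu=\infty$. For $u<v<w<z$ in $Z$ we now
have
\[
|C^{(t)}_{uw}C^{(t)}_{vz}|\leq
\min\left\{|\lambda_{B^{(t)}}(u,v,w,z)|^{-1},\,
|\mu_{B^{(t)}}(u,v,w,z)|^{-1}\right\}\to0,
\]
so $uw$ and $vz$ are not both edges. If we place the vertices in order on a
circle, no two edges of $\Gamma$ cross. Thus $\Gamma$ is outerplanar and has at
most $2N-3$ edges. This proves the claim.

Consider the auxiliary graph with vertex set $M$, in which two pairs are
adjacent if some edge of $\Gamma$ joins them. It has at most $2N$ edges, so its
average degree is at most $4N/|M|\leq16$. By Tur\'an's theorem it has an
independent set of size at least $|M|/17\geq k$. On the union of $k$
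independent pairs, $C$ is a direct sum of $k$ blocks of the form
$\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence
$\ind^-(C)\geq k$, and $\ind^-(B^{(t)})\geq k$ for large $t$ in the
subsequence.
\end{proof}

\subsection{Limits of product type}
We are left with $\lambda=1$ and $\mu\in\{0,1\}$. These cases need the edges of
$F$, as Example \ref{ex:regimes} shows. To lighten the notation we write $B$
for $B^{(t)}$; all limits are taken as $t\to\infty$.

The vertices $p$, $r$ and $q$ are far from all other vertices. For $v\neq p,q$
we can therefore define the nonzero numbers
\[
a_v=B_{vq},\qquad c_v=\frac{B_{pv}}{B_{pq}},\qquad\theta_v=\frac{c_v}{a_v},
\]
and we set $\kappa=|\theta_r|^{1/2}$. If $p<u<v<q$ and $u,v$ are far, then
$(p,u,v,q)$ is a far quadruple, and
\begin{equation}\label{eq:product}
\frac{B_{uv}}{a_uc_v}=\lambda_B(p,u,v,q)\to1,
\qquad
\frac{\theta_u}{\theta_v}=\mu_B(p,u,v,q)\to\mu.
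\end{equation}

\begin{lemma}\label{lem:muzero}
Proposition \ref{prop:homogeneous} holds if $\lambda=1$ and $\mu=0$.
\end{lemma}

\begin{proof}
Let $V_0=\{v_{1,0},\dots,v_{k,0}\}$ and $V_1=\{v_{1,1},\dots,v_{k,1}\}$, so
that $V_0<r<V_1$. Any two vertices of $V_0\cup V_1$ are far, except for the $k$
edges $v_{i,0}v_{i,1}$. Let $C$ be the principal submatrix of $B$ on
$V_0\cup V_1$, rescaled by
\[
s_u=\frac1{\kappa a_u}\quad(u\in V_0),
\qquad
s_v=\frac{\kappa}{c_v}\quad(v\in V_1).
\]
For far vertices $u<v$ the first part of \eqref{eq:product} gives
\[
C_{uv}=(1+o(1))\cdot
\begin{cases}
\theta_v/|\theta_r|&\text{if }u,v\in V_0,\\
1&\text{if }u\in V_0,\ v\in V_1,\\
|\theta_r|/\theta_u&\text{if }u,v\in V_1.
\end{cases}
\]
By the second part of \eqref{eq:product}, applied to $v<r$ and to $r<u$
respectively, the first and the third expression tend to zero. Since $C$
vanishes on the diagonal and on the edges, we obtain
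\[
C\to\begin{pmatrix}0&J-\mathbf 1\\J-\mathbf 1&0\end{pmatrix},
\]
with blocks of size $k$. As $k\geq2$, the matrix $J-\mathbf 1$ is invertible,
so the limit has exactly $k$ negative eigenvalues. It follows that
$\ind^-(B)\geq k$ for large $t$.
\end{proof}

\begin{lemma}\label{lem:muone}
Proposition \ref{prop:homogeneous} holds if $\lambda=1$ and $\mu=1$.
\end{lemma}

\begin{proof}
Along a subsequence the sign $\epsilon\in\{\pm1\}$ of $\theta_r$ is constant.
By \eqref{eq:product} we have $\theta_v/\theta_r\to1$ for every $v\neq p,q$.
Let $C$ be the principal submatrix of $B$ on $V(F)\setminus\{p,q\}$, rescaled
by $s_v=1/(\kappa a_v)$. For far vertices $u<v$ we get
\[
C_{uv}=(1+o(1))\frac{\theta_v}{|\theta_r|}\to\epsilon.
\]
If $\epsilon=1$, the principal submatrix of $C$ on $Z$ tends to $J-\mathbf 1$.
This matrix has $N-1\geq k$ negative eigenvalues, and we are done.

Suppose that $\epsilon=-1$, and put $K=C+J$. The entries of $K$ equal $1$ on
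the diagonal and on the edges of $F$, and tend to $0$ on the far pairs. The
remaining entries need not be bounded, but each of them joins two vertices of
the same path. Let $K_i$ be the principal submatrix of $K$ on the $i$--th path,
and let $\eta=1/(4L^2)$.

We claim that $K_i+\eta\mathbf 1$ is not positive semidefinite when $t$ is
large. Otherwise it is the Gram matrix of some vectors $y_0,\dots,y_L$, and
\[
\|y_j-y_{j+1}\|^2=2(1+\eta)-2=2\eta\qquad(j=0,\dots,L-1).
\]
The triangle inequality gives $\|y_0-y_L\|^2\leq2\eta L^2=\frac12$. On the
other hand the ends of the path are far, so $\langle y_0,y_L\rangle\leq\frac12$
for large $t$, and then $\|y_0-y_L\|^2\geq2(1+\eta)-1>1$. This contradiction
proves the claim.

Thus, for large $t$, there are unit vectors $w_1,\dots,w_k$ such that $w_i$ is
supported on the $i$--th path and $w_i^TKw_i<-\eta$. Vertices of different
paths are far, so $w_i^TKw_j\to0$ for $i\neq j$. Consequently $K$ is negative
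definite on the $k$--dimensional span of $w_1,\dots,w_k$ for large $t$. Since
$J$ is positive semidefinite, so is $K-C$, and $C$ is negative definite on this
span as well. Hence $\ind^-(B)\geq k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:homogeneous}]
By \eqref{eq:values}, Lemmas \ref{lem:sparse}, \ref{lem:muzero} and
\ref{lem:muone} cover all the possible values of $(\lambda,\mu)$.
\end{proof}

\section{Graded graphs from posets}

\subsection{The construction}
Let $T=\{0,\dots,\ell+1\}\times\{0,\dots,\ell\}$. An element $(f,b)\in T$ will
serve as a counter for the forward and backward steps of a walk.

Given a finite poset $X$, we define an oriented graph $G(X)$ as follows. Its
vertices are the maps $x:T\to X$ such that
\begin{equation}\label{eq:vertex}
x(0,0)\not\preceq x(b+1,b)\qquad\text{for }b=0,\dots,\ell.
\end{equation}
There is an edge $x\to y$ if each of the relations
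\begin{equation}\label{eq:edge}
x(f,b)\prec y(f,b),\qquad
x(f,b)\prec y(f+1,b),\qquad
y(f,b)\prec x(f,b+1)
\end{equation}
holds whenever both of its arguments belong to $T$. The first relation excludes
loops and pairs of opposite edges, so this is an orientation of a simple graph.

\begin{lemma}\label{lem:isgraded}
For every finite poset $X$ the orientation of $G(X)$ is $\ell$--graded.
\end{lemma}

\begin{proof}
Suppose that a closed walk based at $x$ has $b\leq\ell$ backward steps and at
least $b+1$ forward steps. We follow the walk with a counter in $T$, starting
from $(0,0)$. Each of the first $b+1$ forward steps increases its first
coordinate by one, and the later forward steps leave it unchanged. Each
backward step increases its second coordinate by one. By \eqref{eq:edge}, the
value of the current vertex at the current counter strictly increases in $X$ at
every step. At the end we obtain $x(0,0)\prec x(b+1,b)$, contrary to
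\eqref{eq:vertex}.

Hence a closed walk with $b\leq\ell$ backward steps has $f\leq b$ forward
steps. The reversed walk has $f\leq\ell$ backward steps and $b$ forward steps,
so also $b\leq f$.
\end{proof}

\subsection{Encoding the forest}
We now describe a poset $Q$ for which $G(Q)$ contains the forest $F$ of Section
\ref{sec:homogeneous}, in such a way that all far quadruples look alike.

Set $h(v)=1$ if $v$ is an upper vertex of $F$, and $h(v)=0$ otherwise. Let
$\beta(u,v)$ be the least number of backward steps in a walk from $u$ to $v$ in
$F$, with $\beta(u,v)=\infty$ if there is no such walk. Then $\beta(v,v)=0$ and
$\beta$ satisfies the triangle inequality. The edges of each path alternate in
direction, so a walk from either end to the other has at least $L/2=\ell+1$
backward steps. Therefore
\begin{equation}\label{eq:far}
\beta(u,v)>\ell\qquad\text{whenever $u$ and $v$ are far.}
\end{equation}

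On the set $Q=V(F)\times T$ we declare that $(u,f,b)\preceq(v,f',b')$ if
\begin{equation}\label{eq:order}
f\leq f',\qquad b+\beta(u,v)\leq b',\qquad f'-b'-h(v)\leq f-b-h(u).
\end{equation}
We also order $Q$ linearly, comparing first the coordinate $b$, then the
coordinate $f$, and finally the vertex.

\begin{lemma}\label{lem:encoding}
With these two relations $Q$ is an ordered poset, and the following statements
hold.
\begin{enumerate}
\item For every $v\in V(F)$ the map $x_v:T\to Q$ given by $x_v(f,b)=(v,f,b)$
satisfies \eqref{eq:vertex}.
\item If $u\to v$ is an edge of $F$, then $x=x_u$ and $y=x_v$ satisfy
\eqref{eq:edge}.
\item If $u$ and $v$ are far, then no element of $\{u\}\times T$ is comparable
to an element of $\{v\}\times T$.
\item If $(u_1,\dots,u_4)$ and $(u_1',\dots,u_4')$ are far quadruples, then
$(u_i,f,b)\mapsto(u_i',f,b)$ is an isomorphism between the ordered posets
induced on $\{u_1,\dots,u_4\}\times T$ and on $\{u_1',\dots,u_4'\}\times T$.
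\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\preceq$ is reflexive, and it is transitive by the triangle
inequality for $\beta$. Suppose that $(u,f,b)\preceq(v,f',b')$. Then
$b\leq b'$ and $f\leq f'$. If both are equalities, then $\beta(u,v)=0$, so
either $u=v$ or $u\to v$ is an edge, and in the latter case $u<v$. Thus
$\preceq$ is contained in the linear order, and in particular it is
antisymmetric.

For (1), the relation $(v,0,0)\preceq(v,b+1,b)$ would require $1\leq0$ in the
last inequality of \eqref{eq:order}. For (2) we have $h(u)=0$, $h(v)=1$,
$\beta(u,v)=0$ and $\beta(v,u)=1$. Substituting in \eqref{eq:order} gives
\[
(u,f,b)\prec(v,f,b),\qquad(u,f,b)\prec(v,f+1,b),\qquad(v,f,b)\prec(u,f,b+1),
\]
as required. Statement (3) follows from \eqref{eq:far}, because
$b'-b\leq\ell$.

Finally, for $u=v$ the conditions \eqref{eq:order} do not depend on the vertex.
Together with (3), this shows that the map in (4) is an isomorphism of partial
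orders. It preserves the linear order because both quadruples are increasing.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:index}]
We may assume $k\geq2$. Suppose, for a contradiction, that every graph $G$ with
an $\ell$--graded orientation admits a full matrix in $\HH_G$ with fewer than
$k$ negative eigenvalues.

Fix a far quadruple $(u_1,\dots,u_4)$ of $F$, and let $A$ be the ordered poset
induced by $Q$ on $\{u_1,\dots,u_4\}\times T$. Fix also a metric inducing the
usual topology of $\RP^1\times\RP^1$. For each integer $t\geq1$, partition this
space into finitely many sets of diameter at most $1/t$. Let $X_t$ be the
ordered poset given by Theorem \ref{thm:ramsey} for $A$, $Q$ and one color for
each part. By Lemma \ref{lem:isgraded} and our assumption, there is a full
matrix $D=D^{(t)}\in\HH_{G(X_t)}$ with $\ind^-(D)<k$.

Let $e:A\to X_t$ be an embedding. By parts (1) and (3) of Lemma
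\ref{lem:encoding}, the maps $y_i=e\circ x_{u_i}$, for $i=1,\dots,4$, are
distinct and pairwise nonadjacent vertices of $G(X_t)$. Since $D$ is full, the
point
\[
\bigl(\lambda_D(y_1,y_2,y_3,y_4),\,\mu_D(y_1,y_2,y_3,y_4)\bigr)
\in\RP^1\times\RP^1
\]
is well defined, and we color $e$ by the part containing it. Let
$\varphi:Q\to X_t$ be the embedding provided by Theorem \ref{thm:ramsey} for
this coloring.

The maps $\varphi\circ x_v$, for $v\in V(F)$, are distinct vertices of
$G(X_t)$. Let $B^{(t)}$ be the principal submatrix of $D$ on these vertices,
indexed by $V(F)$. Then
\begin{equation}\label{eq:small}
\ind^-(B^{(t)})<k.
\end{equation}
By part (2) of Lemma \ref{lem:encoding} we have $B^{(t)}\in\HH_F$, and by part
(3) its entries on the far pairs are nonzero. By part (4) every far quadruple
determines an embedding $A\to Q$. Hence the values of
$(\lambda_{B^{(t)}},\mu_{B^{(t)}})$ on all the far quadruples lie in the same
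part of the partition, and are within distance $1/t$ of each other.

By compactness, along a subsequence the value on $(u_1,\dots,u_4)$ converges.
The values on the other far quadruples then have the same limit, so this
subsequence is homogeneous. Now Proposition \ref{prop:homogeneous} contradicts
\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cover} and \ref{thm:graded}]
Let $G$ be the graph given by Theorem \ref{thm:index}, and let $n$ be its
number of vertices. By Lemma \ref{lem:inertia} there is a full $B\in\HH_G$ such
that
\[
\wmlt(G)=n-\ind^+(B)\geq\ind^-(B)\geq k.
\]
An $\ell$--graded orientation has no directed and no stretched cycles, so $G$
is a cover graph.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stress}]
We use the duality between liftings and stresses, as in \cite{BDGNST}. Take a
cover graph $G$ with $\wmlt(G)\geq d+2$. Given $z_1,\dots,z_n\in\R^d$, let
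$P\in\R^{(d+1)\times n}$ have columns $(z_i,1)$. Since $P$ is not liftable, the
affine space $P^TP+\HH_G$ misses the open cone of positive definite matrices.
Separating these two convex sets, we find a nonzero positive semidefinite
matrix $\Omega$ which is orthogonal to $\HH_G$ and satisfies
$\operatorname{tr}(P\Omega P^T)\leq0$. The first property says that $\Omega$
vanishes on all pairs of distinct nonadjacent vertices. The second one forces
$\Omega P^T=0$. Thus $\Omega$ is a stress matrix.
\end{proof}

\section{Examples}

We close with two examples which explain the roles of the two halves of the
proof.

\begin{example}[Colorings]
Suppose that $G$ is properly colored with $m$ nonempty color classes. Let $B$
be the block diagonal matrix with one block $\mathbf 1-J$ for each class. Then
$B\in\HH_G$, and each block has exactly one nonpositive eigenvalue. Lemma
\ref{lem:inertia} recovers the bound $\wmlt(G)\leq m$ of \cite{GS}.

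In particular the forest $F$ has threshold $2$ for every $k$, so Proposition
\ref{prop:homogeneous} would be false without homogeneity. The graphs $G(X_t)$
are needed to rule out matrices which, like this one, treat the lower and the
upper vertices differently.
\end{example}

\begin{example}[The two limits of product type]\label{ex:regimes}
On a set of isolated vertices of any size, the matrix $\mathbf 1-J$ has all its
cross-ratios equal to $1$, and only one negative eigenvalue. This is the case
$(\lambda,\mu)=(1,1)$.

For the case $(\lambda,\mu)=(1,0)$, take
\[
B^{(t)}_{uv}=-(t^u-t^v)^2,\qquad u,v\in\{1,\dots,N\},\quad t\geq2.
\]
For $u<v$ we have $B^{(t)}_{uv}=-(1+o(1))t^{2v}$ as $t\to\infty$. Hence on
increasing quadruples $\lambda_{B^{(t)}}\to1$ and $\mu_{B^{(t)}}\to0$, while
$B^{(t)}$ has rank at most $3$.

Thus the argument of Lemma \ref{lem:sparse}, which uses only isolated vertices,
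cannot be extended to either of these cases. The negative eigenvalues found in
Lemmas \ref{lem:muzero} and \ref{lem:muone} depend on the zeros imposed along
the edges of $F$.
\end{example}

\end{document}
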